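# Decimations, Residue Classes and the Generalized Goresky–Klapper Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(x)=Ax^k \bmod p$ be a permutation of $\{1,\dots,p-1\}$, and split this set into residue classes modulo $n$. We prove that if $p$ exceeds an absolute constant and $2\le n<p/2$, then only $f(x)=\pm x$ permute the classes. This settles a conjecture of Alsulmi, Cochrane, Mossinghoff, Pigno, Pinner, Richardson and Thompson. We also show that for $p\ge C(\varepsilon)n^{3/2+\varepsilon}$, no class is mapped into a single class unless $f(x)=\pm x$, or $n$ is odd and $f(x)=\pm x^{(p+1)/2}$. This was previously known for $p\ge 9\cdot10^{34}n^{92/3}$.

**Keywords:** Character sum, decimation, Goresky–Klapper conjecture, $\ell$-sequence, power permutation.

## 1 Introduction

Goresky and Klapper in [1] conjectured that the decimations of a binary $\ell$-sequence with a prime connection integer $p>13$ are cyclically distinct. In its arithmetic form, the conjecture says that no permutation $Ax^k \bmod p$ other than the identity preserves the even residues. It was proved for large $p$ by Bourgain, Cochrane, Paulhus and Pinner [2], and in full by Cochrane and Konyagin [3]. In [4], Alsulmi et al. replaced parity by the residue modulo an arbitrary $n$. In this paper, we treat their problem when $n$ grows with $p$.

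Let $p$ be an odd prime, $2\le n<p$, and
$$f(x)=Ax^k \bmod p,\qquad p\nmid A,\quad 1\le k<p-1,\quad \gcd(k,p-1)=1 .$$
Put $I_j=\{1\le x\le p-1 \mid x\equiv j \pmod n\}$. Following [4], $f$ is of *Type (i)* if it fixes every class $I_j$, of *Type (iia)* if it permutes the classes, and of *Type (iii)* if $f(I_i)\subseteq I_j$ for some $i,j$. We call $f$ *trivial* if $f(x)=\pm x$, or if $n$ is odd and $f(x)=\pm x^{(p+1)/2}$. The best general result known to us is the following.

**Theorem 1 ([4, Theorem 1.2]).** *If $p\ge 9\cdot 10^{34}n^{92/3}$, then every map of Type (iii) is trivial.*

Let $K(n)$ be the largest prime that admits a nontrivial map of Type (iii). The computations in [4] led to two conjectures. Conjecture 2.1 there lists $K(n)$ for $3\le n\le12$ and suggests that $K(n)\le 2n^2$. Conjecture 2.2 states that, over all pairs $(n,p)$ with $p>2n$, there are only finitely many maps of Type (i) other than $x$, and only finitely many of Type (iia) other than $\pm x$.

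We prove Conjecture 2.2 in Theorem 4. In Theorem 3, we show that $K(n)=O_\varepsilon(n^{3/2+\varepsilon})$, so the suggested bound $2n^2$ holds for all large $n$ and is not the true order. We do not compute the constants, and the exact values in Conjecture 2.1 remain open.

Section 2 collects the tools. In Section 3, we study power maps that take an interval into another of nearly the same length, and Section 4 returns to residue classes. Comparing autocorrelations before and after decimation is an idea that Tian and Qi [5] used for $n=2$. Lifting a short interval to small integers by rational approximation is a known device (see, e.g., [6]). Separating cases by the size of $\gcd(k-1,p-1)$, with binomial sums for small values, follows [2, 4].

## 2 Dilates of Intervals Modulo $p$

An *interval* is a set of consecutive integers, and its *diameter* is the difference of its end points. We identify intervals with their images in $\mathrm{GF}(p)$ when convenient. The *height* of $t\in\mathrm{GF}(p)^*$ is the least value of $\max(|u|,|v|)$ over integers $u,v$ with $t=v/u$.

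**Lemma 1.** *Let $J,J'$ be intervals of diameter at most $D<p$, let $t\in \mathrm{GF}(p)^*$ and*
$$X=\{(y,y')\in J\times J' \mid y'\equiv ty \pmod p\}.$$
*If $|X|>2D^2/p+2$, then $X$ is an arithmetic progression in $\mathbb Z^2$. Its step $(u,v)$ has nonzero coprime entries, $t=v/u$, and*
$$\max(|u|,|v|)\le D/(|X|-1).$$

*Proof.* The set $X$ consists of the points of a lattice of determinant $p$ in a rectangle of area at most $D^2$. If these points were not collinear then, by Pick's theorem, their convex hull would have area at least $p(|X|-2)/2>D^2$. Thus, they are consecutive lattice points on a line, which gives the bound on the step. Since $v\equiv tu$ and $|u|,|v|<p$, neither entry is zero. Dividing $(u,v)$ by $\gcd(u,v)$ gives a lattice vector, so $\gcd(u,v)=1$. $\square$

Taking $J=J'=[-Q,Q]$ with $2Q<p$, we see that a given $t$ is represented by at most
$$8Q^2/p+2 \tag{1}$$
reduced fractions with numerator and denominator bounded by $Q$.

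We need three published estimates.

**(B)** Burgess's bound [7, Theorem 12.6] with $r=4$ says that a nontrivial multiplicative character $\chi$ has sum $O(H^{3/4}p^{5/64}\log p)$ over $H$ consecutive integers. Hence, for large $p$ and any arithmetic progression $P\subseteq\mathrm{GF}(p)$ with $|P|\ge p^{1/3}$,
$$\Big|\sum_{y\in P}\chi(y)\Big|\le |P|\,p^{-1/200}.$$

**(P)** If $\mathcal A,\mathcal B$ are sets of positive rationals with numerators and denominators at most $Q$, then their product set satisfies $|\mathcal A\mathcal B|\ge|\mathcal A||\mathcal B|\,Q^{-o(1)}$ as $Q\to\infty$. This is due to Bourgain, Konyagin and Shparlinski [8].

**(E)** For $\alpha,\beta\in\mathrm{GF}(p)^*$ and $\omega=e^{2\pi i/p}$, Cochrane and Pinner [9] proved that
$$\Big|\sum_{x=1}^{p-1}\omega^{\alpha x+\beta x^k}\Big|\le \gcd(k-1,p-1)+2.292\,p^{89/92}.$$

In the rest of the paper, $g(y)=By^k$ is a permutation of $\mathrm{GF}(p)$ with $k$ as above, and
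$$L=\frac{p-1}{\gcd(k-1,p-1)}.$$
The ratio $g(y)/y$ takes exactly $L$ values on $\mathrm{GF}(p)^*$. They form a coset of the subgroup $\mu_L$ of order $L$. Note that $L=1$ means $k=1$, and $L=2$ means $k=(p+1)/2$.

## 3 Power Maps between Intervals

Fix $\varepsilon>0$ and let $p$ be large in terms of $\varepsilon$. Throughout this section, $J,J'\subseteq\{1,\dots,p-1\}$ are intervals with
$$g(J)\subseteq J',\qquad |J|=H,\qquad |J'|\le H+1,\qquad p^{1/3+\varepsilon}\le H\le p^{1-\varepsilon}. \tag{2}$$
We first show that $g$ maps certain progressions in $J$ almost onto progressions in $J'$. Comparing their differences then bounds $L$.

Put
$$N=p/H,\qquad Y=p^{\varepsilon/10},\qquad \eta=Y^{-3},\qquad V=N^{1/2}Y^3 .$$
Take $y_0\in J$. By Dirichlet's theorem, there are integers $q,r$ with $1\le q\le N^{1/2}$ and $|qy_0-rp|\le pN^{-1/2}$. Thus,
$$|qy-rp|\le 2HN^{1/2}\qquad\text{for all } y\in J. \tag{3}$$

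Call an integer $a$ *admissible* if $V\le a\le 2VY$ and $\gcd(a,q)=1$. By (2), we have $HN^{-1/2}\ge p^{3\varepsilon/2}$ and $p^{\varepsilon/2}\le N^{1/2}\le p^{1/3-\varepsilon/2}$. Therefore, every admissible $a$ satisfies
$$\eta H/a\ge1,\qquad H/a>4H^2/p+4,\qquad a\le 2p^{1/3}. \tag{4}$$
Two admissible integers $a,b$ are *neighbours* if they are coprime and differ by $q$ or $2q$. In this case, $b/a=1+O(\eta)$. Every admissible $a$ has a neighbour among $a\pm q$. Define
$$J[a]=\{y\in J \mid a \text{ divides } qy-rp\},\qquad Z_a=a^{-1}J[a]\subseteq\mathrm{GF}(p)^* .$$
Both sets have $H/a+O(1)$ elements.

Let $b=a+iq$ be a neighbour of $a$. For $y\in J[a]$, write $qy-rp=aw$. Then $|w|\le2\eta H$ by (3), and $q(y+iw)-rp=bw$. Hence, $(y+iw)/b=y/a$ in $\mathrm{GF}(p)$. Also, $y+iw\in J[b]$ unless $y$ is within $4\eta H$ of an end of $J$. It follows that
$$|Z_a\setminus Z_b|=O(\eta H/a). \tag{5}$$

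We will use a simple fact about finite progressions $Q,Q'$ of integers with differences $u,u'>0$. If $|Q\cap Q'|>(|Q'|+1)/2$, then $Q$ contains two consecutive terms of $Q'$, and
$$u\mid u',\qquad \frac{u'}{u}\le\frac{|Q|-1}{|Q\cap Q'|-1}. \tag{6}$$

**Lemma 2.** *One can assign to each admissible $a$ a positive integer $u(a)\le(1+O(\eta))a$ so that, for any neighbours $a,b$, the set*
$$X(a,b)=\{(y,y')\in J'\times J' \mid y'\equiv (b/a)^k y \pmod p\}$$
*is a progression with step $(u(a),\pm u(b))$ and with $(1+O(\eta))H/a$ terms. The set of its first coordinates differs from $g(J[a])$ in $O(\eta H/a)$ elements.*

*Proof.* Let $R=\{z\in\mathrm{GF}(p) \mid az,bz\in J\}$, which contains $Z_a\cap Z_b$. We claim that $|R|\le H/a+1$. Otherwise, Lemma 1 and (4) give nonzero $u,v$ with $|u|,|v|<a$ and $ub\equiv va \pmod p$. By (4), this congruence is an equality. Then $a\mid u$, which is impossible.

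Now let $R'=\{z \mid g(az),g(bz)\in J'\}$. The preimage of $J'$ consists of $J$ and at most one more point, so $R\subseteq R'$ and $|R'|\le|R|+2$. Together with (5), this shows that $R'$ differs from $Z_a$ in $O(\eta H/a)$ elements.

The map $z\mapsto(g(az),g(bz))$ is a bijection from $R'$ onto $X(a,b)$. By Lemma 1 and (4), $X(a,b)$ is a progression. Its first coordinates form the progression $g(aR')$, whose difference is at most $(1+O(\eta))a$. This progression differs from $g(aZ_a)=g(J[a])$ in $O(\eta H/a)$ elements.

For two choices of $b$, the resulting progressions therefore agree in all but $O(\eta H/a)$ terms. By (6), their differences divide each other. Let $u(a)$ be the common difference. Exchanging $a$ and $b$ identifies the second entry of the step. $\square$

Lemma 2 bounds $u(a)$ only from above. The next lemma supplies a matching lower bound often enough.

**Lemma 3.** *Let $a_1,a_2,a_3$ be pairwise neighbours. Then $u(a_i)\ge(1-O(\eta))a_i$ for at least one $i$.*

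*Proof.* Put $M=H/a_1$ and $Z=Z_{a_1}\cap Z_{a_2}\cap Z_{a_3}$. By (5), $|Z|\ge(1-O(\eta))M$. Take $z_0\in Z$ and let $y_i=g(a_iz_0)\in J'$. Put $u_1=u(a_1)$, and for $l=2,3$ choose $u_l=\pm u(a_l)$ so that $(u_1,u_l)$ is the step of $X(a_1,a_l)$. Then, for all $i,l$,
$$y_l/y_i=u_l/u_i=(a_l/a_i)^k\quad\text{in }\mathrm{GF}(p).$$

Consider the intervals $W_i=\{j\in\mathbb Z \mid y_i+ju_i\in J'\}$, where membership is taken in the integers. They all contain $0$, and $|W_i|\ge H/u(a_i)-1$. If $i\ne l$, each $j\in W_i\cap W_l$ gives a point $(y_i+ju_i,\,y_l+ju_l)$ of $X(a_i,a_l)$. Thus,
$$|W_i\cap W_l|\le(1+O(\eta))M .$$
On the other hand, for $z\in Z$, the point $(g(a_1z),g(a_lz))$ lies in $X(a_1,a_l)$ for $l=2,3$. So there is one integer $j$ with $g(a_iz)=y_i+ju_i$ for all three $i$. This gives $|W_1\cap W_2\cap W_3|\ge|Z|$.

Among three intervals with a common point, one lies in the union of the other two, say $W_i\subseteq W_l\cup W_m$. Then
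$$|W_i|=|W_i\cap W_l|+|W_i\cap W_m|-|W_1\cap W_2\cap W_3|\le(1+O(\eta))M .$$
Comparing this with the lower bound on $|W_i|$ proves the lemma. $\square$

**Proposition 1.** *Under the conditions (2), $L\le N^{1/2}p^{\varepsilon/5}$ for all large $p$.*

*Proof.* For admissible $a$, put
$$\lambda(a)=\big(a^k/u(a)\big)^2\in\mathrm{GF}(p)^* .$$
By Lemma 2, $\lambda(a+q)=\lambda(a)$ whenever both are defined. Hence, $\lambda$ is a function on $(\mathbb Z/q\mathbb Z)^*$.

Let $\mathcal P$ be the set of odd primes $\ell\le Y$ not dividing $q$, so that $|\mathcal P|=Y^{1-o(1)}$. Call $\ell\in\mathcal P$ *good* for $c\in(\mathbb Z/q\mathbb Z)^*$ if
$$\lambda(c)=\ell^{2(k-1)}\lambda(c\ell^{-1}). \tag{7}$$
We claim that, for each $c$, all but at most two primes in $\mathcal P$ are good.

Take distinct $\ell_1,\ell_2,\ell_3\in\mathcal P$. Since $2q\ell_1\ell_2\ell_3\le2V$, the Chinese remainder theorem gives an odd $s\in[VY,VY+2V]$ such that $s\equiv c\pmod q$ and $\ell_i$ divides $a_i=s+(i-1)q$ for $i=1,2,3$. The $a_i$ are admissible and pairwise coprime, so they are pairwise neighbours. Choose $i$ by Lemma 3, and write $\ell=\ell_i$ and $a=a_i/\ell$. Then $a$ is admissible, and
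$$u(\ell a)/u(a)\ge\ell(1-O(\eta)).$$

Let $Q$ and $Q'$ be progressions from Lemma 2 that approximate $g(J[a])$ and $g(J[\ell a])$, respectively. Since $J[\ell a]\subseteq J[a]$,
$$|Q\cap Q'|\ge(1-O(\ell\eta))\frac{H}{\ell a}.$$
By (6), $u(\ell a)/u(a)$ is an integer not exceeding $\ell(1+O(\ell\eta))$. As $\ell^2\eta\le1/Y$, the two bounds force $u(\ell a)=\ell u(a)$. This gives (7). Thus, one of any three primes is good, as claimed.

Let $h$ be the largest integer with $Y^h<p$. It depends only on $\varepsilon$. Starting from $c_0=1$, choose for $i=1,\dots,h$ a prime $\ell_i$ that is good for $c_{i-1}$, and put $c_i=c_{i-1}\ell_i^{-1}$. This produces at least
$$(|\mathcal P|-2)^h/h!\ge p^{1-\varepsilon/10-o(1)}$$
distinct integers $m=\ell_1\cdots\ell_h<p$. By (7), each satisfies $m^{2(k-1)}=\lambda(1)/\lambda(c_h)$. The right-hand side takes at most $q$ values, and each value accounts for at most $2(p-1)/L$ integers $m$. Therefore, $L\le q\,p^{\varepsilon/10+o(1)}$. $\square$

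**Theorem 2.** *Under the conditions (2), $k=1$ or $k=(p+1)/2$ for all large $p$.*

*Proof.* Proposition 1 and (2) give
$$L\le p^{-\varepsilon/4}\min(p^{1/3},N). \tag{8}$$
For $C\in B\mu_L$, let $\nu(C)$ be the number of $y\in J$ with $g(y)=Cy$. These numbers sum to $H$. The equation $g(y)=Cy$ defines a coset of the subgroup of index $L$, so (B) and the orthogonality of characters give
$$|\nu(C)-H/L|\le Hp^{-1/200}. \tag{9}$$
By (8), $H/(2L)>2H^2/p+2$. Hence, by Lemma 1,
$$\nu(C)\ge H/(2L)\quad\Longrightarrow\quad C \text{ has height at most } 2H/\nu(C). \tag{10}$$

First, assume $L>p^{1/200}/2$. Then $\nu(C)\le3Hp^{-1/200}$ for all $C$, by (9). The values $C$ with $\nu(C)\ge H/(2L)$ account for at least half of $J$. Split them into dyadic ranges $T\le H/\nu(C)<2T$, where $p^{1/200}/3\le T\le2L$. Some range contains at least $T/(2\log_2p)$ values $C$, and by (10) these have height at most $4T$. Represent them by such fractions and keep at least half of them, all with the same sign.

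Let $e$ be the least integer with $T^e\ge p^{1/3}$. Then $e\le70$, and $T^e\le p^{2/3}$ by (8). Applying (P) repeatedly to the absolute values, we find that the products of $e$ of our fractions give at least $T^ep^{-o(1)}$ distinct rationals. Their numerators and denominators are at most $(4T)^e$ in absolute value, and modulo $p$ they all lie in $B^e\mu_L$. By (1),
$$L\ge p^{-o(1)}\min(T^e,\;p/T^e)\ge p^{1/3-o(1)},$$
which contradicts (8).

Thus, $L\le p^{1/200}/2$. Now (9) and (10) show that every element of $B\mu_L$ has height at most $4L$. So every element of $\mu_L$ has height at most $16L^2$. Choose $\zeta\in\mu_L$ of the largest height $T$. Write $\zeta=v/u$ with $\gcd(u,v)=1$ and $\max(|u|,|v|)=T$, and write $\zeta^2=v'/u'$ with $|u'|,|v'|\le T$. Since $2T^3<p$, the congruence $v^2u'\equiv u^2v'$ is an equality. Then $u^2\mid u'$ and $v^2\mid v'$, so $T^2\le T$. We conclude that $\mu_L\subseteq\{\pm1\}$. $\square$

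## 4 Images of the Residue Classes under $f(x)$

For $m=0,\dots,n-1$, let
$$J_m=\{y\in\mathbb Z \mid mp/n<y<(m+1)p/n\}.$$
These intervals partition $\{1,\dots,p-1\}$, and each has $\lfloor p/n\rfloor$ or $\lfloor p/n\rfloor+1$ elements. Also, $-J_m=J_{n-1-m}$ in $\mathrm{GF}(p)$. The map $y\mapsto ny-mp$ takes $J_m$ onto $I_j$ with $j\equiv-mp\pmod n$. Therefore, $f$ acts on the classes $I_j$ exactly as
$$g(y)=n^{-1}f(ny)=By^k,\qquad B=An^{k-1},$$
acts on the intervals $J_m$. If $L\le2$, then $B=\pm A$.

### 4.1 Case of a Single Class

**Theorem 3.** *For every $\varepsilon>0$, there is a constant $C(\varepsilon)$ such that every map of Type (iii) is trivial whenever $p\ge C(\varepsilon)n^{3/2+\varepsilon}$.*

*Proof.* We may assume that $p$ is large and, by Theorem 1, that $n\ge p^{1/31}$. Suppose $g(J)\subseteq J'$, where $J$ and $J'$ are among the $J_m$, and put $H=|J|$. Then (2) holds with a smaller positive number in place of $\varepsilon$. By Theorem 2, $L\le 2$.

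Let $P=\{y\in J \mid By\in J'\}$. If $L=1$, then $P=J$. If $L=2$, then $P$ contains all quadratic residues in $J$, and by (B) there are $(1/2+o(1))H$ of them. By Lemma 1, $P$ is then a progression, so by (B) it contains $(1/2+o(1))|P|$ quadratic residues. In both cases, $|P|=(1+o(1))H$. Lemma 1 now shows that $B$ has height $1$, so $B=\pm1$ and $A=\pm1$.

Finally, let $L=2$. Since $J$ contains both residues and nonresidues, $J'$ meets both $J$ and $-J$. Hence, $J=J'=-J$, and $n$ is odd. $\square$

### 4.2 Case of All Classes

Here the classes may have as few as two elements, so a single class carries little information. We use instead the differences of $g$ within all the intervals at once.

**Theorem 4.** *There is an absolute constant $p_0$ such that, for $p\ge p_0$ and $2\le n<p/2$, the only maps of Type (iia) are $f(x)=\pm x$, and the only map of Type (i) is $f(x)=x$.*

*Proof.* Let $p$ be large, suppose that $g$ permutes the $J_m$, and put $H=\lfloor p/n\rfloor\ge2$.

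If $H\ge\sqrt p$, then $f$ is trivial by Theorem 3 with $\varepsilon=1/6$. The case $g(y)=\pm y^{(p+1)/2}$ cannot occur, since by (B) the set $g(J_0)$ would meet both $J_0$ and $J_{n-1}$. So assume $H<\sqrt p$.

We first show that the function $\Delta(y)=g(y+1)-g(y)$, which has no zeros, takes some value at least $cp$ times for an absolute constant $c>0$. Let $H_1=\lfloor H/2\rfloor$ and $1\le h\le H_1$. The elements $hy$ and $hy+h$ lie in the same $J_m$ for at least $p-1-nh\ge(p-1)/2$ values of $y$. For each of them,
$$h^k\Delta(y)=g(hy+h)-g(hy)\in[-H,H]\pmod p. \tag{11}$$
If $H\le1000$, the claim follows by taking $h=1$.

For $H>1000$ and $b\in\mathrm{GF}(p)^*$, put
$$E_b=\{1\le h\le H_1 \mid h^kb\in[-H,H]\},\qquad \mathcal B=\{b \mid |E_b|\ge H_1/4\}.$$
By (11), $\sum_y|E_{\Delta(y)}|\ge H_1(p-1)/2$. Thus, $\Delta(y)\in\mathcal B$ for at least $(p-2)/4$ values of $y$. If $|E_b\cap E_{b'}|\ge H_1/32$, then Lemma 1 with $J=J'=[-H,H]$ shows that $b'/b$ has height at most $2H/(H_1/32-1)<137$. For a given $b$, there are fewer than $40000$ such $b'$. By the Cauchy–Schwarz inequality,
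$$\frac{|\mathcal B|^2H_1}{16}\le\sum_{b,b'\in\mathcal B}|E_b\cap E_{b'}|\le\frac{|\mathcal B|^2H_1}{32}+40000\,|\mathcal B|H_1 .$$
Hence, $|\mathcal B|=O(1)$, which proves the claim.

Next, we bound $L$. Let $\Delta(y)=b$ have $\delta\ge cp$ solutions, and put
$$S(\alpha,\beta)=\sum_{x\in\mathrm{GF}(p)}\omega^{\alpha x+\beta g(x)} .$$
Counting the pairs $(y,h)\in\mathrm{GF}(p)^2$ with $g(y+h)-g(y)=bh^k$ in two ways gives
$$p+(p-1)\delta=p^{-2}\sum_{\alpha,\beta}|S(\alpha,\beta)|^2\,S(-\alpha,-\beta b/B).$$
The term $\alpha=\beta=0$ contributes $p$, and the terms with exactly one of $\alpha,\beta$ equal to zero vanish. Since $\sum_{\alpha,\beta}|S(\alpha,\beta)|^2=p^3$, estimate (E) yields
$$(p-1)\delta\le p\Big(1+\frac{p-1}{L}+2.292\,p^{89/92}\Big).$$
Therefore, $L=O(1)$.

Now consider the $p-1-n$ values of $y$ for which $y$ and $y+1$ lie in the same $J_m$. Write $g(y)=Cy$ and $g(y+1)=C'(y+1)$. If $C=C'$, then $(1+1/y)^{k-1}=1$, which holds for $(p-1)/L-1$ values of $y$. If $C\ne C'$, then $y$ is determined by $C$, $C'$ and the nonzero value $\Delta(y)\in[-H,H]$. So this case occurs at most $2HL^2$ times, and
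$$\frac{p-1}{2}\le p-1-n\le\frac{p-1}{L}-1+2HL^2. \tag{12}$$
As $L=O(1)$ and $H<\sqrt p$, it follows that $L\le2$.

Suppose $L=2$. Then (12) gives $n\ge(p+1)/2-8H>p/3$, so $H=2$ and $p-1-2n\le30$. Thus, all but at most $30$ of the $J_m$ have two elements. Consequently, there is a run of at least $p/70$ successive intervals of the form $\{y_1+2i,\,y_1+2i+1\}$. In all but at most $16$ of them, $C=C'$, so the two elements have the same quadratic character. Hence, the sum of Legendre symbols
$$\sum_i\left(\frac{(y_1+2i)(y_1+2i+1)}{p}\right)$$
over this run is at least $p/70-32$. But the polynomial in $i$ has two distinct roots, so Weil's bound and completion [7, Chapters 11 and 12] show that the sum is $O(\sqrt p\log p)$. This is a contradiction.

Thus, $L=1$ and $g(y)=By$. The interval $J_0$ and its image both have the difference set $[-D,D]$, where $D=H-1\ge1$. So multiplication by $B$ preserves $[-D,D]$ modulo $p$, and we may take $|B|\le D$. If $|B|\ge2$, the least $h$ with $|B|h>D$ satisfies $h\le D$ and $D<|B|h\le2D<p-D$, which is impossible. Hence, $f(x)=\pm x$.

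Finally, $f(x)=-x$ is not of Type (i), because $-J_0=J_{n-1}$. $\square$

Only finitely many quadruples $(p,n,A\bmod p,k)$ satisfy $2n<p<p_0$, so Theorem 4 proves [4, Conjecture 2.2].

The theorem can also be stated for sequences. If $n$ is a primitive root modulo $p$, then the $n$-ary $\ell$-sequence with connection integer $p$ is $s_i=(n^{-i}\bmod p)\bmod n$, up to a shift and a renaming of the symbols.

**Corollary 1.** *Let $p\ge p_0$ and let $n$ be a primitive root modulo $p$ with $2\le n<p/2$. Then the decimations $(s_{ki})_i$ with $1\le k<p-1$ and $\gcd(k,p-1)=1$ are pairwise cyclically distinct, even up to a permutation of the alphabet.*

*Proof.* Suppose $s_{k_1i+\tau}=\sigma(s_{k_2i})$ for all $i$, where $\sigma$ is a permutation. Let $k\equiv k_1k_2^{-1}\pmod{p-1}$. Then $f(x)=n^{-\tau}x^k$ maps each $I_j$ into $I_{\sigma(j)}$. Being a bijection, it is of Type (iia). By Theorem 4, $k=1$. $\square$

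The true order of $K(n)$ is still unknown. It is shown in [4] that $K(n)\gg n\log n\log\log\log n$ for infinitely many $n$. Our argument stops at the exponent $3/2$ because the progressions $J[a]$ must have many terms, which requires $H$ to exceed $(p/H)^{1/2}$. A bound $K(n)\le n^{1+o(1)}$ would imply Vinogradov's conjecture on the least quadratic nonresidue for $p\equiv1\pmod4$, since $y^{(p+1)/2}$ fixes $J_0$ whenever $J_0$ consists of quadratic residues. It also remains to decide whether the exceptions to Theorem 4 are just the known ones, all of which have $p\le13$.
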